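\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}\newcommand{\fN}{\mathfrak N}\newcommand{\scrN}{\mathscr N}
\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}\newcommand{\cG}{\mathcal G}
\newcommand{\Sym}{\operatorname{Sym}}\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\H}{\operatorname{H}}\newcommand{\IH}{\operatorname{IH}}
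\newcommand{\HH}{\operatorname{HH}}\newcommand{\HP}{\operatorname{HP}}
\renewcommand{\a}{\alpha}\renewcommand{\b}{\beta}\newcommand{\la}{\lambda}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Hypertoric Poisson and Hochschild homology,\\ with and without unimodularity}

{\small\begin{quote}
\noindent{\em Abstract.}
Proudfoot identified the degree zero Poisson homology of a unimodular hypertoric variety with the intersection cohomology of its dual, and conjectured a quantization of this statement. We prove that conjecture for hypertoric varieties, extend both statements to twisted traces, and determine what happens without unimodularity. Intersection cohomology then embeds canonically as a proper submodule. The whole homology group is flat in the deformation parameters if and only if an explicit subscheme of $(\PP^1)^n$ satisfies Kodaira vanishing, and this can fail.
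\end{quote}}

\section{Introduction}

The {\bf degree zero Poisson homology} $\HP_0$ of an affine Poisson variety is its coordinate ring modulo the span of the brackets. The {\bf degree zero Hochschild homology} $\HH_0$ of an algebra is the algebra modulo the span of the commutators. For a cone with a symplectic resolution, Etingof and Schedler conjectured that the dimension of these groups is unaffected by deformation and quantization \cite{ES2}.

Proudfoot \cite{Pr} proved a sharper statement for hypertoric varieties. A subtorus $G\subset(\C^*)^n$ determines a cone $\fN$, a deformation $\scrN$ over $\fg^*$, a quantization $A$ of $\scrN$, and a dual cone $\fN^!$ with an action of a torus $T^!$. If $G$ is unimodular, then \cite[Theorem 3.1]{Pr} gives a canonical isomorphism of $\Sym\fg$-modules $\HP_0(\scrN)\cong\IH^*_{T^!}(\fN^!)$. Two matters were left open. One is the conjecture that $\HH_0(A)$ is computed in the same way, once the conical action on $\fN^!$ is taken into account \cite[Conjecture 3.6]{Pr}. The other is the case where $G$ is not unimodular, in which the theorem fails \cite[Remark 4.3]{Pr}.

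We settle both. For every $G$, we construct canonical injections from intersection cohomology to $\HP_0(\scrN)$ and $\HH_0(A)$, and show that they are isomorphisms exactly when $G$ is unimodular (Theorem \ref{main}). The same holds for twisted traces, with $\fN^!$ replaced by a partial resolution. We then compute both homology groups for every $G$ and every twist, together with their ranks and projective dimensions over $\Sym\fg$ (Theorem \ref{structure}). They need not be free. In particular, the number of traces on a quantized hypertoric variety can depend on the quantization parameter (Example \ref{jump}).

Earlier extensions of \cite{Pr} went in other directions. Proudfoot and Schedler computed Poisson--de Rham homology in the unimodular case \cite{PS}, and Bellamy and Schedler proved a case of the duality for Slodowy slices \cite{BS}. The work closest to the quantized conjecture is the quantum Hikita theorem of Kamnitzer, McBreen, and Proudfoot \cite{KMP}. It describes twisted traces for unimodular $G$, after a localization that removes the trivial twist. Twisted traces on these algebras are also studied in \cite{GHRWZ,Kl}, and \cite{Kl} counts them in certain cases by means of zonotopes.

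Section \ref{setup} fixes notation, and Section \ref{results} states the theorems. In Section \ref{presentation} we use a Laplace transform to turn the span of the commutators into an ideal. Section \ref{numerics} computes ranks and projective dimensions, and Section \ref{canonical} constructs the canonical maps.

\section{Hypertoric varieties and their quantizations}\label{setup}

Let $G\subset T^n=(\C^*)^n$ be a subtorus of dimension $k$, and let $a_1,\dots,a_n\in X(G)\subset\fg^*$ be its weights on $\C^n$. We assume throughout that every $a_i$ is nonzero. (Otherwise a symplectic plane splits off, and $\HP_0$ and $\HH_0$ vanish.) Put
$$\Lambda:=\Big\{\a\in\Z^n\ \Big|\ \sum\a_ia_i=0\Big\}.$$
We write $\a=\a_+-\a_-$ with $\a_\pm\in\N^n$ of disjoint support. We use multi-index notation, with $x^I=\prod_{i\in I}x_i$ for $I\subset[n]$.

Matroid terms applied to subsets of $[n]$ refer to the vectors $a_i$. Each circuit $C$ is the support of a primitive $\a\in\Lambda$, unique up to sign, called its {\bf signed circuit}. The set $C\setminus\{\min C\}$ is its {\bf broken circuit}. For $B\subset[n]$, let $\fg_B:=\bigcap_{i\in B}\ker a_i$. An {\bf nbc basis} of $B$ is a maximal independent subset of $B$ that contains the broken circuit of no $C\subset B$; let $\nu(B)\geq1$ be their number. The torus $G$ is {\bf unimodular} if every basis of $[n]$ generates $X(G)$. In that case signed circuits have entries $0,\pm1$.

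Let $\scrN:=\Spec\C[z_1,\dots,z_n,w_1,\dots,w_n]^G$, with $\{w_i,z_j\}=\delta_{ij}$. Let $A$ be the ring of $G$-invariants in the Weyl algebra, with $[w_i,z_j]=\delta_{ij}$. Both algebras are filtered by degree in $z$ and $w$. Put $e_i:=\frac12(z_iw_i+w_iz_i)$. Both algebras are graded by $\Lambda$, and the part of weight $\a$ is $\C[e]\,m_\a$, where $m_\a:=z^{\a_+}w^{\a_-}$. The map $g\mapsto\sum a_i(g)e_i$ embeds $\Sym\fg$ as a central subalgebra. The cone $\fN$ is the zero fiber of $\scrN\to\fg^*$, and it is quantized by $A_\la:=A\otimes_{\Sym\fg}\C_\la$ for each $\la\in\fg^*$.

Given a {\bf twist} $\theta\in\C^n$, define filtered $\Sym\fg$-modules
\begin{align*}
M_0=\HP_0^\theta(\scrN)&:=\C[\scrN]\big/\C\big\{\{\phi,\psi\}+\pair{\theta,\a}\,\phi\psi\big\},\\
M_1=\HH_0^\theta(A)&:=A\big/\C\big\{\exp\pair{\theta,\a}\,\phi\psi-\psi\phi\big\},
\end{align*}
where $\a\in\Lambda$, the element $\phi$ has weight $\a$, and $\psi$ is arbitrary. For $\theta=0$ these are $\HP_0(\scrN)$ and $\HH_0(A)$. We treat them together as $M_\hbar$, with $\hbar\in\{0,1\}$. A circuit is {\bf balanced} if its signed circuit satisfies $\pair{\theta,\a}=0$.

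On the dual side, let $G^!\subset(T^n)^*$ be the subtorus with cocharacter lattice $\Lambda$, and let $T^!:=(T^n)^*/G^!$. Each $\theta\in\Z^n$ is a character of $G^!$. Let $\fN^!_\theta$ be the GIT quotient at $\theta$ of the zero level of the moment map for $G^!$ on $T^*\C^n$. It has dimension $2k$, and $\fN^!_0=\fN^!$. The group $S=\C^*$ scales $T^*\C^n$, and we let $u\in\H^2(BS)$ be the weight of the symplectic form. Thus $\H^*_{S\times T^!}(\mathrm{pt})=\Sym\fg\,[u]$. We use three known facts.

\begin{itemize}
\item[(A)] The hyperplanes orthogonal to the signed circuits cut $\R^n$ into faces. If $\theta$ lies in the closure of the face of $\eta$, there is a projective birational map $\fN^!_\eta\to\fN^!_\theta$. If $\eta$ lies in a chamber, then $\fN^!_\eta$ is an orbifold and this map is semismall \cite{BD}, \cite[\S2]{PW}.
\item[(B)] For $\eta$ in a chamber, $\H^*_{S\times T^!}(\fN^!_\eta)$ is free over $\Sym\fg\,[u]$, of rank equal to the number of bases. The Kirwan map $\kappa_\eta:\C[e,u]\to\H^*_{S\times T^!}(\fN^!_\eta)$ identifies $\H^*(\fN^!_\eta)$ with the quotient of $\C[e]$ by $\fg$ and the monomials $e^C$, for all circuits $C$ \cite[1.1]{HS}.
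\item[(C)] Let $\Delta_\theta$ be the complex of independent sets that contain the broken circuit of no balanced circuit. Then $\IH^*_{T^!}(\fN^!_\theta)$ has the Hilbert series of the Stanley--Reisner ring of $\Delta_\theta$, with generators in degree 2. See \cite[4.3]{PW} for $\theta=0$, and \cite[2.7 and 3.9]{BP} in general.
\end{itemize}

By (A) and the decomposition theorem, the pushforward of the IC sheaf along any of these maps is a semisimple perverse sheaf. It contains the IC sheaf of the target exactly once. We therefore have a canonical inclusion and a canonical projection
$$\IH^*_{S\times T^!}(\fN^!_\theta)\hookrightarrow\IH^*_{S\times T^!}(\fN^!_\eta)\xrightarrow{\ \pr\ }\IH^*_{S\times T^!}(\fN^!_\theta),$$
both compatible with composition. By (B), all of these modules are free.

\section{Results}\label{results}

Write $\C_1:=\C[u]/(u-1)$. Our main theorem is as follows.

\begin{theorem}\label{main}
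For every $G$ and every $\theta\in\Z^n$, there are canonical maps of filtered $\Sym\fg$-modules
$$\IH^*_{T^!}(\fN^!_\theta)\to\HP_0^\theta(\scrN)\qquad\text{and}\qquad
\IH^*_{S\times T^!}(\fN^!_\theta)\otimes_{\C[u]}\C_1\to\HH_0^\theta(A)$$
with the following properties.
\begin{enumerate}
\item Both maps are injective, and so are their associated graded maps.
\item If $G$ is unimodular, both are filtered isomorphisms. Otherwise neither is surjective.
\item If $\theta=0$, the first map is graded and has a canonical left inverse.
\end{enumerate}
\end{theorem}

Take $\theta=0$ and specialize at $0\in\fg^*$ to obtain the following.

\begin{corollary}
Conjecture 3.6 of \cite{Pr} holds for hypertoric varieties. That is, for unimodular $G$ there are canonical filtered isomorphisms
$$\HH_0(A)\cong\IH^*_{S\times T^!}(\fN^!)\otimes_{\C[u]}\C_1\qquad\text{and}\qquad\HH_0(A_0)\cong\IH^*_S(\fN^!)\otimes_{\C[u]}\C_1.$$
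\end{corollary}

To describe all of $M_\hbar$, define for each $\a\in\Lambda$ a polynomial in $x_1,\dots,x_n$:
$$\rho_\a:=\begin{cases}
x^{\a_++\a_-}\big(\pair{\theta,\a}-\sum_i\a_i/x_i\big)&\text{if }\hbar=0,\\[3pt]
\exp\pair{\theta,\a}\,(x-\frac12)^{\a_+}(x+\frac12)^{\a_-}-(x+\frac12)^{\a_+}(x-\frac12)^{\a_-}&\text{if }\hbar=1.
\end{cases}$$
Regard $\rho_\a$ as a section of $\cO(\a_++\a_-)$ on $(\PP^1)^n$, and let $Y=Y_\hbar$ be the common zero scheme of these sections.

In the coordinates $t_i=(x_i-\frac12)/(x_i+\frac12)$, the equations of $Y_1$ on each standard chart are all the binomials vanishing on $\exp(-\theta)G$, up to monomial factors. So $Y_1$ is the closure of this coset, a toric variety that need not be normal. The scheme $Y_0$ can be reducible and nonreduced.

Let $D_i\subset(\PP^1)^n$ be the divisor $x_i=\infty$, and let $D_I:=\bigcap_{i\in I}D_i$. For $p\in Y$, let $B(p):=\{i\mid p\in D_i\}$. Finally, put $\xi_i:=(x_i^2-\hbar^2/4)\,\partial/\partial x_i$.

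\begin{theorem}\label{structure}
Let $G$ be arbitrary, let $\theta\in\C^n$, and let $\hbar\in\{0,1\}$.
\begin{enumerate}
\item There is a filtered isomorphism $M_\hbar\cong\C[x]/(\rho_\a\mid\a\in\Lambda)=\C[Y\cap\C^n]$, where $\deg x_i=2$ and $g\in\fg$ acts by $\sum a_i(g)(\xi_i+x_i)$.
\item The module $M_\hbar$ is finitely generated, of rank $\sum_p\nu(B(p))\,\ell(p)$. The sum is over the finitely many $p\in Y$ for which $B(p)$ spans, and $\ell(p)$ is the length of $Y\cap D_{B(p)}$ at $p$. If $\hbar=1$, then $\ell(p)=1$.
\item The projective dimension of $M_\hbar$ over $\Sym\fg$ is
$$k-\min\big\{q\ \big|\ \H^q(Y,\cO(-\b))\neq0\text{ for some }\b\in\Z_{>0}^n\big\}.$$
\end{enumerate}
\end{theorem}

\begin{remark}\label{CM}
Projective modules over $\Sym\fg$ are free. Hence $M_\hbar$ is free if and only if Kodaira vanishing holds on $Y$ for the bundles $\cO(-\b)$. For $\hbar=1$, it is sufficient that $Y$ be normal, by toric vanishing, and necessary that $Y$ be Cohen--Macaulay \cite[III.7.6]{Ha}. This parallels the theorem of Matusevich, Miller, and Walther on rank jumps of hypergeometric systems \cite{MMW}. Proposition \ref{tor} locates the parameters at which the dimension jumps.
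\end{remark}

\begin{remark}
We do not prove the conjectures of \cite{Pr} for general symplectic dual pairs. Their truth depends on which pairs are admitted. Take the Slodowy slice to the minimal orbit in the nilpotent cone of $\mathfrak{sp}_4$. Its Springer fiber is irreducible, so $\HP_0$ has dimension 1 by \cite{ES1}. Its expected dual \cite{HKM} is the affinization of the cotangent bundle of a quadric threefold. The quadric has total Betti number 4, and the two singular strata, with closures $\C^4/\{\pm1\}$ and a point, account for 1 each. So $\IH^*$ has dimension 2. We have not checked this pair against every axiom in \cite{BLPW}.
\end{remark}

\section{A presentation of \boldmath{$M_\hbar$}}\label{presentation}

Here we prove Theorem \ref{structure}(1). For $f\in\C[e]$ and $y\in\R^n_{>0}$, define
$$L(f):=\int_{\R_{\geq0}^n}f(e)\exp\pair{-y,e}\,de\quad(\hbar=0),\qquad
L(f):=\sum_{e\in(\frac12+\N)^n}f(e)\exp\pair{-y,e}\quad(\hbar=1).$$
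Then $L(f)=f(-\partial_y)L(1)$, and $L(1)$ is $\prod y_i^{-1}$ or $\prod(2\sinh(y_i/2))^{-1}$, respectively. Substitute
\begin{equation}\label{xy}
x_i=1/y_i\quad(\hbar=0),\qquad x_i=\tfrac12\coth(y_i/2)\quad(\hbar=1).
\end{equation}
Then $-\partial_{y_i}=\xi_i$ and $-\partial_{y_i}L(1)=x_iL(1)$. When $\hbar=1$, we also have $t_i=\exp(-y_i)$. It follows that $L(f)=\hat f\,L(1)$ for a polynomial $\hat f\in\C[x]$, and that $\widehat{e_if}=(\xi_i+x_i)\hat f$. In particular,
\begin{equation}\label{leading}
\widehat{e^\b}=\b!\,x^\b+\text{terms of lower degree},
\end{equation}
so $f\mapsto\hat f$ is a filtered linear isomorphism. It is a tensor product of maps in one variable.

\begin{lemma}\label{ideals}
The map $f\mapsto\hat f$ takes the ideal generated by $m_{-\a}m_\a$ onto the ideal generated by $(x+\hbar/2)^{\a_+}(x-\hbar/2)^{\a_-}$.
\end{lemma}

\begin{proof}
We may assume $n=1$. Euler's integral for $\hbar=0$, and the binomial series for $\hbar=1$, give
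$$\widehat{w^jz^j}=j!\,(x+\hbar/2)^j\qquad\text{and}\qquad\widehat{z^jw^j}=j!\,(x-\hbar/2)^j.$$
The ideal of $\C[e]$ generated by $w^jz^j$ is spanned by the $w^lz^l$ with $l\geq j$, and likewise for $z^jw^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(1)]
The relations with $\phi=e_i$ kill all nonzero weight spaces. Thus $M_\hbar$ is the quotient of $\C[e]$ by the relations in which $\phi$ has weight $\a$ and $\psi$ has weight $-\a$.

If $\hbar=1$, then $L(f)$ is the trace of $f\exp\pair{-y,e}$ on $\C[z]$, so $L(\phi\psi)=\exp\pair{-y,\a}L(\psi\phi)$. Hence
$$L\big(\exp\pair{\theta,\a}\,\phi\psi-\psi\phi\big)=\big(\exp\pair{\theta-y,\a}-1\big)L(\psi\phi).$$
If $\hbar=0$, then $\{\phi,\psi\}=-\partial_\a(\phi\psi)$, where $\partial_\a:=\sum\a_i\,\partial/\partial e_i$. Since $e_i$ divides $\phi\psi$ whenever $\a_i\neq0$, integration by parts gives
$$L\big(\{\phi,\psi\}+\pair{\theta,\a}\phi\psi\big)=\pair{\theta-y,\a}\,L(\psi\phi).$$
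The products $\psi\phi$ span the ideal of Lemma \ref{ideals}, and
\begin{equation}\label{rho}
\rho_\a=(x+\hbar/2)^{\a_+}(x-\hbar/2)^{\a_-}\cdot
\begin{cases}\pair{\theta-y,\a}&\text{if }\hbar=0,\\ \exp\pair{\theta-y,\a}-1&\text{if }\hbar=1.\end{cases}
\end{equation}
So the span of the relations belonging to $\a$ is carried onto $\rho_\a\C[x]$.
\end{proof}

\section{Numerics}\label{numerics}

In this section we finish the proof of Theorem \ref{structure}. The idea is to filter $M_\hbar$ by the location of its poles.

The fields $\xi_i$ are regular on $(\PP^1)^n$ and preserve the divisors $x_i=\pm\hbar/2$. For $g\in\fg$, the field $\sum a_i(g)\xi_i$ kills the last factor in \eqref{rho}. It therefore preserves the ideal sheaf of $Y$. The operators $\xi_i+x_i$ preserve $\cO(-D)$, where $D:=\sum D_i$. So $\fg$ acts on $\cL:=\cO(-D)|_Y$, and since $Y\setminus D$ is affine, Theorem \ref{structure}(1) says that
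\begin{equation}\label{sections}
M_\hbar\cong R\Gamma\big(Y,\cL(*D)\big).
\end{equation}
Note also that \eqref{xy} maps $\theta+\fg\subset\C^n$ into $Y$.

\begin{lemma}\label{product}
Let $p\in Y$ and $B=B(p)$. There is an isomorphism of analytic germs
$$(Y,p)\cong(Y\cap D_B,\,p)\times(\fg/\fg_B,\,0)$$
under which $D_i$ is defined by $a_i$ for each $i\in B$. The bundle $\cL$ is pulled back from the first factor, and a complement to $\fg_B$ in $\fg$ acts by translation of the second.
\end{lemma}

\begin{proof}
For $i\in B$, use the branch of $y_i$ that vanishes on $D_i$. Suppose $\a\in\Lambda$ is supported in $B$. Since $\rho_\a$ vanishes at $p$, formula \eqref{rho} shows that its local equation is a unit times $\pair{y,\a}$. Thus $(y_i)_{i\in B}$ maps $(Y,p)$ to $\fg/\fg_B\subset\C^B$, and it intertwines the action of $g$ with $-\partial_g$. The flows of a complement to $\fg_B$ trivialize this map together with $\cL$.
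\end{proof}

A {\bf layer} is a connected component $Z$ of one of the schemes $Y\cap D_I$, with $I$ independent. Put $E(Z):=\{i\mid Z\subset D_i\}$. By Lemma \ref{product}, if $i$ is not in the span of $I$, then $D_i$ restricts to a Cartier divisor on $Z$. If $i$ is in the span of $I$, then $D_i$ either contains $Z$ or misses it. So $I$ is a basis of $E(Z)$, and $Z$ is a component of $Y\cap D_{I'}$ for every basis $I'$ of $E(Z)$. Write $\fg_Z:=\fg_{E(Z)}$ and $\nu(Z):=\nu(E(Z))$.

If $i\notin I$ is in the span of $I$, the circuit in $I\cup\{i\}$ gives a nontrivial equation for $x_i$ on $Y\cap D_I$. In particular, the layers with $\fg_Z=0$ are finite schemes. Such layers exist, because $\theta+\fg$ meets $\{y_i=0\mid i\in I\}$ for every basis $I$.

We need the partial fraction decomposition of Brion and Vergne \cite{BV}; see also \cite[Chapter 8]{DP}. Fix $B\subset[n]$. For a flat $E$ of $B$, let $P_E:=\C[\fg/\fg_B][1/a^E]$, with $g$ acting as $-\partial_g$. Let $P_{<E}$ be the sum of the $P_{E'}$ over flats $E'\subsetneq E$. The decomposition is an isomorphism
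\begin{equation}\label{pf}
\bigoplus_{I}\ \Sym\fg\otimes_{\Sym\fg_E}\C[\fg_E/\fg_B]\ \xrightarrow{\ \sim\ }\ P_E/P_{<E},
\end{equation}
where $I$ runs over the nbc bases of $E$, and $1\otimes f$ in the summand $I$ goes to $f/a^I$. The right side is thus a sum of copies of the simple D-module supported on $\fg_E/\fg_B$. This module occurs in $P_{E'}$ only if $E'\supset E$, so
\begin{equation}\label{pf2}
P_E\cap\sum_{E'\not\supset E}P_{E'}=P_{<E}.
\end{equation}

\begin{lemma}\label{filtration}
Choose a total order on the flats of $[n]$ that refines inclusion. Then $\cL(*D)$ has an increasing $\fg$-stable filtration indexed by the flats, with subquotients
$$\cG_F\cong\bigoplus_{Z:\ \fg_Z=\fg_F}\big(\Sym\fg\otimes_{\Sym\fg_F}\cL|_Z\big)^{\oplus\nu(Z)}.$$
\end{lemma}

\begin{proof}
Let $\cL_F\subset\cL(*D)$ consist of the sections with poles only along the $D_i$ with $i\in F$. Filter by the partial sums of the $\cL_F$. Let $Z$ be a layer with $\fg_Z=\fg_F$, and let $I$ be an nbc basis of $E(Z)$. Multiplication by $x^I$ induces a $\fg_F$-linear map $\cL|_{Y\cap D_I}\to\cG_F$, which we restrict to the summand $\cL|_Z$. These maps combine to give a map from the right side to the left.

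We may test whether it is an isomorphism on analytic germs. Indeed, filter the source by degree in $\Sym(\fg/\fg_F)$, and the target by the annihilators of powers of the ideal of the layers. The associated graded map is then $\cO$-linear.

Near $p$, put $B=B(p)$ and $E=F\cap B$. By Lemma \ref{product}, $\cL_F$ is the flat pullback of $P_E$. If $E$ does not span $F$, then $E=F'\cap B$ for a smaller flat $F'$, and both sides vanish. If $E$ spans $F$, then every flat containing $E$ contains $F$. By \eqref{pf2}, $\cG_F$ is then the pullback of $P_E/P_{<E}$, and \eqref{pf} finishes the proof.
\end{proof}

For $\la\in\fg^*$, let $\delta(\la)$ be the maximum of $\dim\fg_Z-q$, taken over all layers $Z$ and integers $q$ such that $\la|_{\fg_Z}$ is a weight of $\H^q(Z,\cL)$. The layers with $\fg_Z=0$ show that $\delta(\la)\geq0$. The function $\delta$ is upper semicontinuous.

\begin{proposition}\label{tor}
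The module $M_\hbar$ is finitely generated, and $\delta(\la)$ is the largest $j$ for which $\Tor_j^{\Sym\fg}(M_\hbar,\C_\la)\neq0$. In particular, $\dim M_\hbar\otimes\C_\la$ exceeds the rank of $M_\hbar$ if and only if $\delta(\la)>0$.
\end{proposition}

\begin{proof}
By \eqref{sections} and Lemma \ref{filtration}, $M_\hbar$ is an iterated extension in the derived category of the complexes
\begin{equation}\label{pieces}
K_F:=\bigoplus_{Z:\ \fg_Z=\fg_F}\big(\Sym\fg\otimes_{\Sym\fg_F}R\Gamma(Z,\cL)\big)^{\oplus\nu(Z)}.
\end{equation}
Layers are projective schemes, so $M_\hbar$ is finitely generated.

A finite dimensional $\Sym\fg_F$-module has nonzero $\Tor_{\dim\fg_F}$ at each of its weights, and all its $\Tor$ groups vanish at other points. Hence each $K_F\otimes^L\C_\la$ has no cohomology below degree $-\delta(\la)$, and for some $F$ it has cohomology in that degree. The first statement gives $\Tor_j(M_\hbar,\C_\la)=0$ for $j>\delta(\la)$.

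Fix such an $F$, and let $\la'$ be generic among the parameters that agree with $\la$ on $\fg_F$. Then $\delta(\la')=\delta(\la)$ by semicontinuity. If $F'\not\supset F$, then $\fg_{F'}\not\subset\fg_F$, so $\la'|_{\fg_{F'}}$ avoids the finitely many weights that occur, and $K_{F'}\otimes^L\C_{\la'}=0$. Thus $K_F\otimes^L\C_{\la'}$ is the first nonzero piece of $M_\hbar\otimes^L\C_{\la'}$. The later pieces have no cohomology below degree $-\delta(\la)$, so its cohomology in that degree injects into $\Tor_{\delta(\la)}(M_\hbar,\C_{\la'})$. This group is therefore nonzero. By semicontinuity of $\Tor$, so is $\Tor_{\delta(\la)}(M_\hbar,\C_\la)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(2) and (3)]
The complexes \eqref{pieces} with $\fg_F\neq0$ have torsion cohomology, and the remaining one gives the formula for the rank. If $\hbar=1$ and $I$ is a basis, the circuit equations force $Y\cap D_I$ into the torus. It is then a fiber of an isogeny, hence reduced. This proves (2).

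For (3), fix an integer $d$. For $I$ independent and $\b\in\Z^n_{>0}$, consider the statement
$$V(I,\b):\qquad\H^q(Y\cap D_I,\cO(-\b))=0\quad\text{for all }q<k-|I|-d.$$
By Proposition \ref{tor}, the projective dimension is at most $d$ if and only if $V(I,(1,\dots,1))$ holds for all $I$. We must show that this is equivalent to $V(\emptyset,\b)$ for all $\b$.

Let $\epsilon_i$ be a coordinate vector. If $i$ is in the span of $I$, then $x_i$ takes finitely many values on $Y\cap D_I$, so $\cO(\epsilon_i)$ is trivial there. Otherwise we have an exact sequence
$$0\to\cO_{Y\cap D_I}(-\b-\epsilon_i)\to\cO_{Y\cap D_I}(-\b)\to\cO_{Y\cap D_{I\cup\{i\}}}(-\b)\to0.$$
Given $V(I,\b)$, it shows that $V(I,\b+\epsilon_i)$ and $V(I\cup\{i\},\b)$ are equivalent. By induction on $\b$ or on $I$, each of the two conditions implies $V(I,\b)$ for all $I$ and $\b$.
\end{proof}

\begin{example}\label{jump}
Let $\theta=0$, and let $G=(\C^*)^2$ have weights $(1,0),(1,1),(1,3),(1,4)$. This is the configuration whose hypergeometric rank jump was found by Sturmfels and Takayama \cite{ST}. Exactly four bases $I$ fail to generate $X(G)$. Their quotients are cyclic, of orders $d=3,4,2,3$. In each quotient the other two weights are generators, equal up to sign.

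The point $(\infty,\infty,\infty,\infty)$ contributes $\nu([4])=3$ to the rank. Any three weights generate $X(G)$, so at every other contributing point, $B(p)$ is one of these four bases. For $\hbar=1$, each of them gives $d-1$ points. For $\hbar=0$, each gives one point, with local ring $\C[x,x']/(x\pm x',x^{d-1})$. Both modules therefore have rank $3+2+3+1+2=11$.

The chart of $Y_1$ on which all $t_i$ are finite is the cone over the smooth rational quartic in $\PP^3$, which is not Cohen--Macaulay. By Remark \ref{CM}, $\dim\HH_0(A_\la)\geq12$ for some $\la$. Since $\HP_0(\fN)$ surjects onto the associated graded of $\HH_0(A_\la)$, we also have $\dim\HP_0(\fN)\geq12$. Neither $\HH_0(A)$ nor $\HP_0(\scrN)$ is free.
\end{example}

\section{The canonical maps}\label{canonical}

We now take $\theta\in\Z^n$ and prove Theorem \ref{main}. The plan is to realize intersection cohomology as a space of polynomials in $e$. Writing $\a$ for the signed circuit of $C$, define graded $\Sym\fg$-modules
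\begin{align*}
Q&:=\{f\in\C[e]\mid\partial_\a^{|C|}f=0\text{ for every circuit }C\},\\
Q_\theta&:=\{f\in Q\mid\partial_\a^{|C|-1}f=0\text{ for every balanced circuit }C\}.
\end{align*}
The modules $Q$ and $Q_0$ are deformations of the central and internal zonotopal spaces of \cite{HR}. The module $Q_0$ was introduced by Crowley and Proudfoot, who used minimal extension sheaves to identify it with the Orlik--Terao algebra, and hence with $\IH^*_{T^!}(\fN^!)$ \cite{CP}. We use wall-crossing instead, which also handles $S$ and $\theta$.

Since each $\partial_\a$ kills $\fg$, a choice of complement to $\fg$ gives $Q\cong(Q/\fg Q)\otimes\Sym\fg$. The central zonotopal space $Q/\fg Q$ maps isomorphically to the quotient of $\C[e]$ by $\fg$ and the $e^C$ \cite[Theorem 3.8]{HR}. By (B) and Nakayama's lemma,
$$\kappa_\eta:Q[u]\to\H^*_{S\times T^!}(\fN^!_\eta)$$
is an isomorphism for every $\eta$ in a chamber.

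The monomials $e^I$, for $I$ a basis, lie in $Q$. They are independent over $\Sym\fg$, as one sees by setting $e_l=0$ for $l\notin I$. So they form a basis of $Q$ over the fraction field. Let $C$ be a circuit and $c:=|C|-1$. For coefficients $f_I\in\Sym\fg\,[u]$, we have
\begin{equation}\label{derivative}
\partial_\a^{\,c}\sum_If_Ie^I=c!\,\a^C\sum_U\Big(\sum_{i\in C}\frac{f_{U\setminus i}}{\a_i}\Big)e^{U\setminus C},
\end{equation}
where $U$ runs over the spanning sets of size $k+1$ that contain $C$. Each such set contains only one circuit, and we call $U$ balanced if that circuit is.

\begin{lemma}\label{wall}
Let $\eta$ lie in a chamber whose closure contains $\theta$. The restriction $\iota$ of $\kappa_\eta^{-1}$ to $\IH^*_{S\times T^!}(\fN^!_\theta)$ does not depend on $\eta$, and its image lies in $Q_\theta[u]$.
\end{lemma}

\begin{proof}
Suppose first that exactly one circuit $C$ is balanced. The geometry of such a wall is well known \cite{Ko}; we recall it. The stabilizer of a $\theta$-semistable point has Lie algebra spanned by balanced signed circuits, hence contained in $\C\a$. Divide the coordinates of $T^*\C^C$ into two halves according to the sign of their $\a$-weight. By the Hilbert--Mumford criterion, a $\theta$-semistable point is $\theta$-stable if and only if both halves are nonzero. It is $\eta$-stable if and only if one specified half is nonzero.

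Hence $\fN^!_\eta\to\fN^!_\theta$ is an isomorphism away from the locus $\Sigma$ where both halves vanish. This locus has codimension $2c$, and the fibers over it are finite quotients of $\PP^c$. The decomposition theorem gives
$$\H^*_{S\times T^!}(\fN^!_\eta)=\IH^*_{S\times T^!}(\fN^!_\theta)\oplus\H^{*-2c}_{S\times T^!}(\Sigma).$$
Now $\Sigma$ is the hypertoric orbifold of the matroid obtained by contracting $C$. By (B), the rank of the last summand is the number of sets $U$ in \eqref{derivative}.

Fix $i\in C$. Any $f\in Q_\theta[u]$ can be written $\sum_{j<c}f_je_i^j$ with $\partial_\a f_j=0$. A character that is trivial on $\a$ has a power whose line bundle descends to $\fN^!_\theta$. So $\kappa_\eta(f_j)$ is pulled back from a class on $\fN^!_\theta$ that does not depend on $\eta$. The class $\kappa_\eta(e_i^j)$ has degree less than $2c$. It therefore lies in the first summand and is determined by its restriction to the complement of $\Sigma$, which does not depend on $\eta$ either. Thus $\kappa_\eta$ maps $Q_\theta[u]$ into the first summand, in the same way for both adjacent chambers.

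The quotient $Q[u]/Q_\theta[u]\cong\partial_\a^{\,c}Q[u]$ is torsion-free and surjects onto the second summand. By \eqref{derivative}, its rank is at most the number of sets $U$. The surjection is therefore an isomorphism, and $\kappa_\eta(Q_\theta[u])$ is the whole first summand.

For general $\theta$, any two chambers with $\theta$ in their closures are joined by crossing walls that contain $\theta$. Every balanced circuit supports one of these walls. The inclusion of $\IH^*_{S\times T^!}(\fN^!_\theta)$ factors through the intersection cohomology attached to each such wall, so the lemma follows from the case just treated.
\end{proof}

A {\bf vertex} is a point $v\in\theta+\fg$ for which $B(v):=\{i\mid v_i=0\}$ spans. Vertices are real, and each basis lies in $B(v)$ for exactly one $v$. For $B=B(v)$, define $\Phi_v:\C[e]\to\C(\fg)$ by
$$\Phi_v(e^\b):=\frac{\b!}{a^\b\,a^B}\quad\text{if $\b$ is supported in $B$,}\qquad\Phi_v(e^\b):=0\quad\text{otherwise.}$$
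This map is $\Sym\fg$-linear, with $g$ acting as $-\partial_g$. Let $\Phi:=\bigoplus_v\Phi_v$.

\begin{lemma}\label{injective}
The map $\Phi$ is injective on $Q_\theta$, and $Q_\theta$ has rank $\sum_v\nu(B(v))$.
\end{lemma}

\begin{proof}
Fix $B=B(v)$, and let $W$ be the span of the functions $1/a^I$ for bases $I\subset B$. We claim that $\Sym\fg\otimes a^{-\gamma}W\to\C(\fg)$ is injective for every $\gamma\in\N^B$. Equivalently, its image has rank $\dim W$.

For a spanning set $U\subset B$ of size $k+1$ with circuit $C$, we have $\sum_{i\in C}\a_i/a^{U\setminus i}=0$. These relations express every $1/a^I$ in terms of nbc bases. By \eqref{pf} with $E=B$, the functions indexed by nbc bases are independent over $\Sym\fg$. So there are no other linear relations, $\dim W=\nu(B)$, and the claim holds for $\gamma=0$.

Now let $J\subset B$ be independent of size $k-1$, and let $0\neq g\in\fg_J$. Then
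$$-\partial_g\Big(\frac{a^{-\gamma}}{a^J}\Big)=\sum_{l\in B}\gamma_l\,a_l(g)\,\frac{a^{-\gamma}}{a_l\,a^J}\ \in\ a^{-\gamma}W.$$
Every element of $a_ia^{-\gamma}W$ is a linear combination of such functions $a^{-\gamma}/a^J$. It is therefore torsion modulo $\Sym\fg\cdot a^{-\gamma}W$. So the rank for $\gamma$ is at least the rank for $\gamma-\epsilon_i$, and the claim follows by induction.

In the real span of the basis monomials $e^I$, let $N$ be the subspace spanned by
$$n_U:=\sum_{i\in C}\a_i\,e^{U\setminus i}\qquad(U\text{ balanced}).$$
The balanced $U$ are those contained in some $B(v)$. Thus $N$ has codimension $\sum_v\nu(B(v))$. The claim for $\gamma=(1,\dots,1)$ shows that $f=\sum f_Ie^I$, with $f_I\in\Sym\fg$, lies in $\ker\Phi$ if and only if $f\in\Sym\fg\otimes N$.

On the other hand, by \eqref{derivative}, $f\in Q_\theta$ if and only if $\sum_{i\in C}f_{U\setminus i}/\a_i=0$ for every balanced $U$. (Set $e_l=0$ for $l\notin U$ to isolate one term.) Give the span of the $e^I$ the positive definite form in which they are orthogonal and $(e^I,e^I)=\det(a_i\mid i\in I)^{-2}$. By Cramer's rule, $\a_i^2\,(e^{U\setminus i},e^{U\setminus i})$ does not depend on $i\in C$. So the condition says that $f$ is orthogonal to $n_U$. That is, $f\in Q_\theta$ if and only if $f\in\Sym\fg\otimes N^\perp$.

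Every element of $Q$ has a nonzero multiple of the form $\sum f_Ie^I$, and $N\cap N^\perp=0$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R_\theta$ be the quotient of $\C[x]$ by $\sum_{i\in C}\a_ix^{C\setminus i}$ for each balanced circuit and by $x^C$ for each unbalanced circuit. For each vertex $v$, send $x_i$ to $1/a_i$ if $i\in B(v)$, and to $0$ otherwise. This kills the relations, because a circuit inside $B(v)$ is balanced, and a balanced circuit cannot have exactly one element outside $B(v)$. Thus $\Phi$ factors through the linear map $\C[e]\to R_\theta$ given by $e^\b\mapsto\b!\,x^\b$. Lemmas \ref{wall} and \ref{injective} now give graded injections
\begin{equation}\label{squeeze}
\IH^*_{S\times T^!}(\fN^!_\theta)\xrightarrow{\ \iota\ }Q_\theta[u]\longrightarrow R_\theta[u].
\end{equation}
The relations show that $R_\theta$ is spanned by the monomials whose support lies in $\Delta_\theta$. By (C), both maps in \eqref{squeeze} are isomorphisms.

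Setting $u=\hbar$, the map $\iota$ identifies the source of each map in the theorem with $Q_\theta$. We define these maps to be the compositions
$$Q_\theta\subset\C[e]\to M_\hbar.$$
By Lemma \ref{wall}, they depend on no choices.

(1) Let $f\in Q_\theta$ be a homogeneous polynomial of degree $d$ whose class in $M_\hbar$ has lower degree. By Theorem \ref{structure}(1) and \eqref{leading}, there is a polynomial $\phi$ in the ideal $(\rho_\a)$ that agrees with $\hat f$ up to terms of degree less than $d$. Evaluate $\phi$ at $y=v+sg$, where $v$ is a vertex, $g\in\fg$ is generic, and $s$ is small. The result is zero by \eqref{rho}. As $s\to0$, the function $sx_i$ tends to $1/a_i(g)$ for $i\in B(v)$, and to $0$ otherwise, since $v$ is real. So
$$0=\lim_{s\to0}s^d\phi=\big(a^{B(v)}\Phi_v(f)\big)(g).$$
Hence $\Phi(f)=0$, and $f=0$ by Lemma \ref{injective}.

(2) Suppose $G$ is unimodular. For a signed circuit $\a$, the top degree part of $\rho_\a$ is a nonzero multiple of the corresponding relation in $R_\theta$. So the associated graded of $M_\hbar$ is a quotient of $R_\theta$. By \eqref{leading} and \eqref{squeeze}, $Q_\theta$ surjects onto it.

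Suppose instead that some basis $I$ does not generate $X(G)$, and let $v$ be its vertex. In Theorem \ref{structure}(2), the images of the vertices already contribute at least the rank of $Q_\theta$. It is therefore enough to find a point of $Y\cap D_I$ other than the image of $v$. For $\hbar=1$, such points exist because $G\to(\C^*)^I$ has a nontrivial kernel. For $\hbar=0$, let $B'\subsetneq[n]$ index the weights in the lattice generated by $I$. Take $x_l=1/v_l$ for $l\in B'$, and $x_l=0$ otherwise. Every $\a\in\Lambda$ is either supported in $B'$ or satisfies $\sum_{l\notin B'}|\a_l|\geq2$. In both cases $\rho_\a$ vanishes at this point.

(3) If $\theta=0$ and $\hbar=0$, then $\Phi(f)$ is the restriction of $L(f)$ to $\fg$. So $\Phi$ descends to $\HP_0(\scrN)$. By \eqref{squeeze}, its image is $\Phi(Q_0)\cong Q_0$, and this is the left inverse.
\end{proof}

The construction above does not reveal why $u$ should be specialized to $1$. We close with a compatibility that does. For $\theta=0$, the classes $r_C$ in its proof go back to the work of McBreen and Proudfoot on quantum cohomology \cite{MP}.

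\begin{proposition}
Let $G$ be unimodular, and let $\eta$ be as in Lemma \ref{wall}. For every $f\in Q$, the second isomorphism of Theorem \ref{main} takes $\pr\kappa_\eta(f)\otimes1$ to the class of $f$ in $\HH_0^\theta(A)$. This applies in particular to $f=e^I$ for every independent set $I$.
\end{proposition}

\begin{proof}
For balanced $U$ with circuit $C$, put
$$r_C:=\frac1u\Big(\prod_{i\in C}(e_i+\a_iu/2)-\prod_{i\in C}(e_i-\a_iu/2)\Big),\qquad r_U:=r_C\,e^{U\setminus C}\in Q[u].$$
At $u=0$ we have $r_U=n_U$. So the $r_U$ and $Q_\theta[u]$ together generate a submodule of full rank in $Q[u]$, and at most one $\Sym\fg\,[u]$-linear retraction $Q[u]\to Q_\theta[u]$ kills every $r_U$.

The map from $Q[u]$ to the Rees module of $\HH_0^\theta(A)$, which Theorem \ref{main} identifies with $Q_\theta[u]$, is such a retraction. Indeed, $r_U$ specializes at $u=1$ to the commutator $[e^{U\setminus C}m_{-\a},m_\a]$. It remains to show that the retraction $\iota\circ\pr\circ\,\kappa_\eta$ also kills the $r_U$.

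Suppose first that $C$ is the only balanced circuit. On the complement of $\Sigma$, let $\mathcal E$ be the bundle with Chern roots $\a_ie_i+u/2$, for $i\in C$. The two halves of the coordinates give nowhere vanishing sections of $\mathcal E$ and of $\mathcal E^*$ twisted by $u$. By the moment map equation, they pair to zero. So $\mathcal E$ has line subquotients with Chern classes $0$ and $u$, and $\prod_{i\in C}(\a_ie_i+u/2-\tau)$ is divisible by $\tau(\tau-u)$ as a polynomial in $\tau$. The coefficient of $\tau$ in the remainder of this division is $\pm r_C$. Thus $r_C$ vanishes off $\Sigma$.

Restriction to the complement of $\Sigma$ is injective on $\IH^{2c}_{S\times T^!}$, so $\pr\kappa_\eta(r_C)=0$. Since $e^{U\setminus C}$ is pulled back from $\fN^!_\theta$, we get $\pr\kappa_\eta(r_U)=0$. By uniqueness, the retraction is the same on both sides of the wall.

For general $\theta$, the projection factors through each wall containing $\theta$, as in Lemma \ref{wall}. The retraction is therefore independent of $\eta$ and kills $r_U$ for every balanced $U$.
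\end{proof}

\begin{thebibliography}{GHRWZ}\small
\bibitem[BD]{BD} R. Bielawski and A. Dancer, The geometry and topology of toric hyperk\"ahler manifolds, \emph{Comm. Anal. Geom.} 8 (2000).
\bibitem[BLPW]{BLPW} T. Braden, A. Licata, N. Proudfoot, and B. Webster, Quantizations of conical symplectic resolutions II: category $\cO$ and symplectic duality, arXiv:1407.0964.
\bibitem[BP]{BP} T. Braden and N. Proudfoot, The hypertoric intersection cohomology ring, \emph{Invent. Math.} 177 (2009).
\bibitem[BS]{BS} G. Bellamy and T. Schedler, Filtrations on Springer fiber cohomology and Kostka polynomials, arXiv:1509.02520.
\bibitem[BV]{BV} M. Brion and M. Vergne, Arrangements of hyperplanes I: rational functions and Jeffrey--Kirwan residue, arXiv:math/9903178.
\bibitem[CP]{CP} C. Crowley and N. Proudfoot, The geometry of zonotopal algebras II: Orlik--Terao algebras and Schubert varieties, arXiv:2505.05324.
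\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Topics in hyperplane arrangements, polytopes and box-splines}, Springer, 2011.
\bibitem[ES1]{ES1} P. Etingof and T. Schedler, Traces on finite W-algebras, \emph{Transform. Groups} 15 (2010).
\bibitem[ES2]{ES2} P. Etingof and T. Schedler, Poisson traces for symmetric powers of symplectic varieties, \emph{Int. Math. Res. Not.} (2014).
\bibitem[GHRWZ]{GHRWZ} D. Gaiotto, J. Hilburn, J. Redondo-Yuste, B. Webster, and Z. Zhou, Twisted traces on abelian quantum Higgs and Coulomb branches, arXiv:2308.15198.
\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.
\bibitem[HKM]{HKM} D. K. Hoang, V. Krylov, and D. Matvieievskyi, Around Hikita--Nakajima conjecture for nilpotent orbits and parabolic Slodowy varieties, arXiv:2410.20512.
\bibitem[HR]{HR} O. Holtz and A. Ron, Zonotopal algebra, \emph{Adv. Math.} 227 (2011).
\bibitem[HS]{HS} T. Hausel and B. Sturmfels, Toric hyperk\"ahler varieties, \emph{Doc. Math.} 7 (2002).
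\bibitem[KMP]{KMP} J. Kamnitzer, M. McBreen, and N. Proudfoot, The quantum Hikita conjecture, arXiv:1807.09858.
\bibitem[Kl]{Kl} D. Klyuev, Positive traces on quantized abelian Coulomb branches, arXiv:2510.25021.
\bibitem[Ko]{Ko} H. Konno, Variation of toric hyperk\"ahler manifolds, \emph{Internat. J. Math.} 14 (2003).
\bibitem[MMW]{MMW} L. Matusevich, E. Miller, and U. Walther, Homological methods for hypergeometric families, \emph{J. Amer. Math. Soc.} 18 (2005).
\bibitem[MP]{MP} M. McBreen and N. Proudfoot, Intersection cohomology and quantum cohomology of conical symplectic resolutions, arXiv:1410.6240.
\bibitem[Pr]{Pr} N. Proudfoot, Hypertoric Poisson homology in degree zero, arXiv:1210.2082.
\bibitem[PS]{PS} N. Proudfoot and T. Schedler, Poisson--de Rham homology of hypertoric varieties and nilpotent cones, arXiv:1405.0743.
\bibitem[PW]{PW} N. Proudfoot and B. Webster, Intersection cohomology of hypertoric varieties, \emph{J. Algebraic Geom.} 16 (2007).
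\bibitem[ST]{ST} B. Sturmfels and N. Takayama, Gr\"obner bases and hypergeometric functions, in \emph{Gr\"obner bases and applications}, Cambridge Univ. Press, 1998.
\end{thebibliography}

\end{document}
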